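\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\HAS}{\mathsf{HAS}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\iACA}{\mathsf{iACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Prv}{\mathsf{Pr}}
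\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\num}[1]{\underline{#1}}

\title{Well-founded consistency hierarchies in constructive arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Classically, there are infinite sequences of true theories each of which proves that the next has a model, and similar sequences exist for $m$-consistency. We show that this ill-foundedness depends on excluded middle. Call an intuitionistic theory oracle-sound if its axioms are realizable relative to every oracle. No oracle-sound theory begins an infinite sequence of theories each of which proves that the next has a model. No oracle-sound extension of Heyting arithmetic begins an infinite sequence of first-order theories each of which proves uniform reflection for the next. Neither result restricts the complexity of the sequence. The first survives the addition of an arithmetical oracle exactly when that oracle is not of PA degree. The ranks in both hierarchies recover proof-theoretic ordinals. In particular, Heyting arithmetic has rank $\varepsilon_0$ in a hierarchy defined without set variables or ordinal notations.
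\end{abstract}

\maketitle

\section{Introduction}

Say that one theory lies below another if the second proves the consistency of the first. By G\"odel's second incompleteness theorem, this relation has no cycles among consistent r.e.\ theories of arithmetic. Among the theories that occur in practice it seems to have no infinite descending sequences either. Explaining this is a well-known problem \cite{walsh}. The obstacle is that soundness does not exclude such sequences \cite{lindstrom, smorynski}.

\begin{theorem}[H.\ Friedman, Smory\'nski, Solovay]\label{fss}
Some recursive sequence $(T_n)_{n\in\mathbb N}$ of sound r.e.\ extensions of $\PA$ satisfies $T_n\vdash\Con(T_{n+1})$ for all $n$.
\end{theorem}

One response is to strengthen consistency to $m$-consistency, that is, consistency with every true $\Pi_m$ sentence. Pakhomov and Walsh \cite{pw} ruled out r.e.\ descending sequences for $2$-consistency. \L{}e\l{}yk and Walsh \cite{lw} studied how simple a descending sequence for $m$-consistency can be, under several encodings of sequences. Such results bound the complexity of descending sequences, but they cannot remove them (see Proposition \ref{first-positive}). To obtain actual well-foundedness on a broad class of theories, earlier work replaces consistency with a second-order notion.

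\begin{theorem}[Pakhomov--Walsh \cite{pw}]\label{pw-theorem}
The $\Pi^1_1$-sound r.e.\ extensions of $\ACA$ are well-founded under the relation that puts $U$ below $T$ when $T\vdash\RFN_{\Pi^1_1}(U)$.
\end{theorem}

Another response is to keep consistency and to consider only a special family of theories generated by reflection principles. Pakhomov and Lazar \cite{pl} give a recent result of this kind and compare the two approaches. Neither approach settles the following question.

\begin{question}\label{main-question}
Is there a setting in which the consistency hierarchy itself, or a reflection hierarchy of first-order arithmetic, is well-founded on all sound theories?
\end{question}

We show that constructive arithmetic is such a setting, provided that consistency is read as the existence of a model and soundness as realizability relative to every oracle.

\subsection{Consistency without Excluded Middle}

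We consider two notions of consistency for a theory $U$. Precise definitions are in \S\ref{prelim}.
\begin{enumerate}
\item $\Mod(U)$ says that $U$ has a model, in Tarski's sense. The model is not required to be an $\omega$-model. For classical theories, $\ACA$ proves that $\Mod(U)$ is equivalent to $\Con(U)$.
\item For a first-order formula $\psi$, the sentence $\psi\Con(U)$ says that $U$ is consistent with each true instance of $\psi$. Classically, $m$-consistency is the case where $\psi$ is the truth predicate for $\Pi_m$.
\end{enumerate}
An intuitionistic theory is \emph{oracle-sound} if its axioms are Kleene realizable relative to every oracle. More generally, it is \emph{sound above $A$} if they are realizable relative to every oracle that computes $A$.

Heyting arithmetic $\HA$ and intuitionistic second-order arithmetic $\HAS$ are oracle-sound. They remain so when we add Markov's principle, transfinite induction along any recursive well-ordering, or the negative translations of any true sentences. Thus oracle-soundness is not a disguised naturalness condition. It admits every true consistency statement, however contrived.

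\subsection{A Summary of the Main Results}

Let $\iACA$ be $\ACA$ with intuitionistic logic.

\begin{theorem}\label{intro-model}
There is no sequence $(T_n)_{n\in\mathbb N}$ of r.e.\ extensions of $\iACA$ such that $T_0$ is oracle-sound and $T_n\vdash\Mod(T_{n+1})$ for all $n$.
\end{theorem}

\begin{theorem}\label{intro-first}
There is a first-order formula $\psi$ for which there is no sequence $(T_n)_{n\in\mathbb N}$ of r.e.\ extensions of $\HA$ such that $T_0$ is oracle-sound and $T_n\vdash\psi\Con(T_{n+1})$ for all $n$. In particular, no oracle-sound theory begins a sequence in which each theory proves the uniform reflection schema for the next.
\end{theorem}

In the terminology of \cite{lw}, these sequences are encoded non-uniformly, by indices. They need not be definable. Table \ref{table} gives the more general statements that we prove, along with examples showing that the hypotheses matter.

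\begin{table}[htbp]
\centering
\begin{tabular}{|>{\centering\arraybackslash}m{2cm}|m{4.7cm}|m{4.7cm}|}
\hline
\textbf{Notion} & \textbf{Descending sequences} & \textbf{No descending sequences}\\
\hline
$\Mod$ &
Among theories sound above every $A$ of PA degree. (Theorem \ref{model-positive}) &
Below any theory sound above an arithmetical $A$ that is not of PA degree. (Theorem \ref{model-negative})\\
\hline
$\psi\Con$ &
For each $\psi$, among true extensions of $\PA$, and among true theories that are Kleene realizable. (Proposition \ref{first-positive}) &
For each arithmetical $A$ and a suitable $\psi$, below any theory sound above $A$. (Theorem \ref{first-negative})\\
\hline
\end{tabular}
\caption{Summary of Results}
\label{table}
\end{table}

It follows that $\HAS$ is consistent with the statement that the theories which have models are well-founded under provable existence of models (Corollary \ref{consistent}). Classically that statement is false.

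We also identify the ranks. To a classical r.e.\ theory $S\supseteq\ACA$ we attach a constructive part $c(S)$, whose set of first-order theorems is $c_1(S)$. We write $|S|$ for the proof-theoretic ordinal of $S$.

\begin{theorem}\label{intro-rank}
Let $S,S_0,S_1$ be classical r.e.\ extensions of $\ACA$.
\begin{enumerate}
\item $c(S_0)\vdash\Mod(c(S_1))$ if and only if $S_0$ proves that every set belongs to an $\omega$-model of $S_1$.
\item $c_1(S_0)\vdash\psi\Con(c_1(S_1))$ if and only if $S_0\vdash\RFN_{\Pi^1_1}(S_1)$.
\item If $S$ is $\Pi^1_1$-sound, then $c_1(S)$ has rank $|S|$ in the $\psi\Con$ hierarchy. If also $S\supseteq\ATR$, then $c(S)$ has rank $|S|$ in the $\Mod$ hierarchy.
\item $\HA$ has rank $\varepsilon_0$ in the $\psi\Con$ hierarchy.
\end{enumerate}
\end{theorem}

In (3) and (4), the $\psi\Con$ hierarchy is taken over a finite fragment of $\HA$. By (1) and (2), $\omega$-model reflection and $\Pi^1_1$ reflection are both special cases of constructive consistency. In particular, the hierarchy of Theorem \ref{pw-theorem} has a copy inside first-order arithmetic.

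We do not address linearity. Note also that the syntactic statement $\Con$ still admits descending sequences of oracle-sound theories, since all true $\Pi_1$ sentences are realizable.

\subsection{Earlier Work}

The closest antecedent is due to Friedman and \v{S}\v{c}edrov \cite{fs85, fs86}. They showed that if $\HA$ proves the transfinite induction schema for a primitive recursive relation, then the relation is well-founded, with height below $\varepsilon_0$. The well-foundedness conclusion persists when recursive infinitary rules are added. The idea that a first-order intuitionistic formula can do the work of a set variable is thus already present there. Our Theorem \ref{coding} is a semantic form of it. That theorem applies to all oracle-sound theories, and it can be arranged to avoid PA degrees, which Theorem \ref{intro-model} requires.

The constructive categoricity of arithmetic is due to McCarty \cite{mccarty}; see also \cite{hk}. Our uses of L\"ob's theorem adapt the proof of Theorem \ref{pw-theorem}, which in turn goes back to H.\ Friedman's proof \cite{friedman} of a theorem of Steel \cite{steel}.

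\subsection{Outline of the Paper}

In \S\ref{prelim} we fix our treatment of theories, models, and realizability. In \S\ref{coding-section} we show that a single first-order formula defines any prescribed set, relative to a suitable oracle. We prove Theorem \ref{intro-model} in \S\ref{model-section}, Theorem \ref{intro-first} in \S\ref{first-section}, and Theorem \ref{intro-rank} in \S\ref{rank-section}.

\section{Preliminaries}\label{prelim}

Our metatheory is classical. Object theories are intuitionistic unless we call them classical.

\subsection{Theories and Models}

Let $\mathcal L_1$ be the language of $\HA$. It has finitely many symbols for primitive recursive functions, enough to express the order relation and Kleene's $T$-predicate by equations. The language $\mathcal L_2$ adds set variables and atomic formulas $t\in X$. Sets are not assumed to be decidable. The theory $\iACA$ extends $\HA$ by the induction axiom for sets and by arithmetical comprehension, and $\HAS$ adds full comprehension. Their classical versions are $\ACA$ and $\mathsf Z_2$.

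Fix a finite subtheory $\B$ of $\HA$ that contains the equality axioms and suffices for the usual arithmetization of syntax and computation, including provable $\Sigma_1$-completeness. Any sufficiently large finite fragment will do.

\begin{definition}
We identify theories with indices $u$ of r.e.\ sets $W_u$. As a \emph{first-order theory}, $u$ has as axioms $\B$ and the $\mathcal L_1$-sentences in $W_u$. As a \emph{second-order theory}, it has as axioms $\iACA$ and the $\mathcal L_2$-sentences in $W_u$. A \emph{classical} theory is presented with all instances of excluded middle among its axioms. We write $\Prv_u$ for the $\Sigma_1$ provability predicate of $u$.
\end{definition}

L\"ob's theorem holds for all these theories, since its proof does not use excluded middle.

\begin{definition}\label{structure}
A \emph{structure} $M$ consists of sets $N$ and $P$, the domains of the two sorts, and a set $\Sat$. We write $M\vDash\theta$ for $\theta\in\Sat$. The following must hold for all $\mathcal L_2$-sentences with constants from $N$ and $P$.
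\begin{enumerate}
\item It is not the case that $M\vDash\bot$.
\item $\vDash$ commutes with $\wedge$, $\vee$, and $\to$.
\item $\vDash$ commutes with both quantifiers, where number variables range over $N$ and set variables over $P$.
\item $M$ satisfies the equality axioms and $\exists y\,(y=t)$ for each closed term $t$.
\end{enumerate}
The $\mathcal L_2$-formula $\Mod(u)$ says that some structure satisfies every axiom of $u$. We write $v\prec_{\Mod}u$ for $\Prv_u(\Mod(\num v))$.
\end{definition}

By induction on derivations, $\iACA$ proves the soundness theorem: a model of $u$ satisfies every theorem of $u$. By the completeness theorem, $\ACA$ proves $\Con(u)\leftrightarrow\Mod(u)$ for classical $u$; see \cite{simpson}.

\begin{definition}
For an $\mathcal L_1$-formula $\psi(\vec x)$ and a first-order theory $u$, let
$$\psi\Con(u):=\forall\vec x\,\big(\psi(\vec x)\to\neg\Prv_u(\neg\psi(\num{\vec x}))\big).$$
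We write $v\prec_\psi u$ for $\Prv_u(\psi\Con(\num v))$.
\end{definition}

\subsection{Realizability}

We use Kleene's realizability, as extended to sets by Kreisel and Troelstra, relative to an oracle $Z\subseteq\mathbb N$. Each free set variable $X$ is assigned a relation $X^*\subseteq\mathbb N\times\mathbb N$. The relation $e\Vdash^Z\theta$ is defined as follows. An assertion about $\{e\}^Z(n)$ includes its convergence.
\begin{itemize}
\item Every number realizes a true equation, and none realizes a false one or $\bot$.
\item $e\Vdash^Z t\in X$ if $(e,t)\in X^*$.
\item $\langle d,e\rangle\Vdash^Z\theta\wedge\eta$ if $d\Vdash^Z\theta$ and $e\Vdash^Z\eta$.
\item $\langle i,e\rangle\Vdash^Z\theta_0\vee\theta_1$ if $i\le1$ and $e\Vdash^Z\theta_i$.
\item $e\Vdash^Z\theta\to\eta$ if $\{e\}^Z(d)\Vdash^Z\eta$ whenever $d\Vdash^Z\theta$.
\item $\langle n,e\rangle\Vdash^Z\exists x\,\theta$ if $e\Vdash^Z\theta(n)$.
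\item $e\Vdash^Z\forall x\,\theta$ if $\{e\}^Z(n)\Vdash^Z\theta(n)$ for all $n$.
\item $e\Vdash^Z\exists X\,\theta$ if $e\Vdash^Z\theta$ for some $X^*$, and $e\Vdash^Z\forall X\,\theta$ if $e\Vdash^Z\theta$ for all $X^*$.
\end{itemize}
Two observations will be used often. First, $\neg\theta$ is realized by every number if $\theta$ has no realizer, and by no number otherwise. Second, a $\Sigma_1$ sentence has a realizer just in case it is true.

\begin{definition}
A theory is \emph{sound above $A$} if, for every $Z\ge_TA$, each of its axioms is $Z$-realizable. It is \emph{oracle-sound} if it is sound above $\emptyset$. An index $e$ \emph{uniformly realizes} a sentence $\tau$ if $\{e\}^Z(0)\Vdash^Z\tau$ for all $Z$.
\end{definition}

Markov's principle $\MP$ is the sentence
$$\forall X\big(\forall n(n\in X\vee n\notin X)\wedge\neg\forall n\,(n\notin X)\to\exists n\,(n\in X)\big).$$
The following is the soundness theorem for realizability \cite[\S3.2]{troelstra}. Its proof is unaffected by the oracle.

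\begin{theorem}\label{real-sound}
For each $Z$, the $Z$-realizable sentences include $\HAS+\MP$ and are closed under intuitionistic consequence. Given a derivation of $\tau$ from $\iACA+\MP+\{\tau_1,\dots,\tau_k\}$ and indices $e_1,\dots,e_k$, one can compute an index $e$ and an $\ACA$-proof that, for all $Z$, if $\{e_i\}^Z(0)\Vdash^Z\tau_i$ for each $i$ then $\{e\}^Z(0)\Vdash^Z\tau$. This last fact is provable in $\ACA$.
\end{theorem}

A formula is \emph{negative} if it is built from equations, $\bot$, and formulas $\neg\neg(t\in X)$ using $\wedge$, $\to$, and $\forall$. Every formula $\theta$ is classically equivalent to its negative translation $\theta^{\mathsf N}$. Negative formulas $\theta$ are \emph{stable}, meaning that $\neg\neg\theta\to\theta$ is provable in $\iACA$. The \emph{support} of a relation $X^*$ is $\{n:\exists e\,(e,n)\in X^*\}$.

\begin{lemma}\label{negative}
For each negative $\theta$ there is a number $k_\theta$ such that the following are equivalent, for all $Z$ and all values of the variables: $\theta$ is $Z$-realizable; $k_\theta\Vdash^Z\theta$; $\theta$ is true when each set variable is read as its support.
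\end{lemma}

\begin{proof}
Use induction on $\theta$. Take $k_\theta=0$ in the base cases and a pair for conjunctions. For $\eta'\to\eta$ and $\forall x\,\eta$, take an index of the constant function with value $k_\eta$. For $\forall X\,\eta$ take $k_\eta$, noting that every set is a support.
\end{proof}

This proof is effective in $\theta$ and formalizes in $\ACA$.

\subsection{Well-foundedness and Ranks}

For a $\Sigma_1$ relation $\prec$, let
$$\Prog_\prec(\theta):=\forall x\big(\forall y(y\prec x\to\theta(y))\to\theta(x)\big).$$
A set $Y$ is \emph{progressive} if $\Prog_\prec(Y)$ holds. The \emph{well-founded part} of $\prec$ is the intersection of the progressive sets. It is itself progressive, and it consists of the numbers that begin no infinite descending sequence. On it we have the rank function $\rk(x)=\sup\{\rk(y)+1:y\prec x\}$. We write $\TI(\prec)$ for the first-order schema $\Prog_\prec(\theta)\to\forall x\,\theta(x)$.

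\begin{lemma}\label{ti}
There is a partial recursive functional $r$ such that, if $p\Vdash^Z\Prog_\prec(\theta)$ and $x$ is in the well-founded part of $\prec$, then $r^Z(p,x)\Vdash^Z\theta(x)$. For first-order $\theta$ this is provable in $\ACA$.
\end{lemma}

\begin{proof}
By the recursion theorem, let $r^Z(p,x)$ be the result of applying $\{p\}^Z(x)$ to an index for $\lambda y.\lambda w.\,r^Z(p,y)$. The set of $x$ with $r^Z(p,x)\Vdash^Z\theta(x)$ is progressive. It is arithmetical in $Z$ when $\theta$ is first-order.
\end{proof}

For a $\Pi^1_1$-sound classical theory $S\supseteq\ACA$, let $|S|$ be the supremum of the order types of the primitive recursive orders that $S$ proves to be well-orders. Recall that $|\ACA|=\varepsilon_0$.

\begin{lemma}\label{bound}
If such an $S$ proves that $\num v$ is in the well-founded part of $\prec$, then $\rk(v)+1\le|S|$.
\end{lemma}

\begin{proof}
Consider the primitive recursive tree of finite descending sequences from $v$, together with witnesses for each step. Its root has rank $\rk(v)$. The complement of the range of an infinite descending sequence is progressive, so $S$ proves that the tree has no infinite path. Hence $S$ proves that its Kleene--Brouwer ordering is a well-order. That ordering has type at least $\rk(v)+1$.
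\end{proof}

\section{Defining Arbitrary Sets}\label{coding-section}

A set has \emph{PA degree} if it computes a function $f\colon\mathbb N\to\{0,1\}$ such that $f(n)\ne\{n\}(n)$ whenever $\{n\}(n)$ converges. Such a set computes a model of any consistent classical r.e.\ theory, together with its satisfaction predicate; see \cite{js}.

\subsection{Upper Bounds}

Say that $X$ \emph{solves} a relation $R\subseteq\mathbb N^2$ if $X$ computes a total function $f$ with $R(n,f(n))$ for all $n$. The next lemma uses the forcing from Spector's exact pair theorem \cite{spector}.

\begin{lemma}\label{upper}
Let $(C_i)_{i\in\mathbb N}$ be sets and $(R_k)_{k\in\mathbb N}$ relations such that no finite join of the $C_i$ solves any $R_k$. Then there is a set $Z$, arithmetical in these two sequences, that computes every $C_i$ and solves no $R_k$.
\end{lemma}

\begin{proof}
We build $Z\subseteq\mathbb N^2$ as a union of partial characteristic functions $p_s$, starting with $p_0=\emptyset$. The domain of $p_s$ consists of the first $s$ columns and finitely many other points. For $i<s$, its $i$th column differs only finitely from $C_i$. Call a finite partial function $\sigma$ \emph{admissible} at stage $s$ if it is compatible with $p_s$. Admissibility is decidable from a finite join of the $C_i$.

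Let $s=\langle k,e\rangle$. Suppose that for some admissible $\sigma$ and some $n$, the computation $\{e\}^\sigma(n)$ converges to a value $j$ with $\neg R_k(n,j)$. Then add the least such $\sigma$ to $p_s$. Otherwise there is an $n$ for which no admissible $\sigma$ makes $\{e\}^\sigma(n)$ converge, since a search through the admissible $\sigma$ would otherwise solve $R_k$. In either case $\{e\}^Z$ will not solve $R_k$. Obtain $p_{s+1}$ by filling in the rest of column $s$ according to $C_s$.

Each $p_s$ is specified by finitely much information relative to $(C_i)_{i\in\mathbb N}$, and each stage asks a question of fixed arithmetical complexity. So $Z$ is arithmetical in the data.
\end{proof}

\subsection{The Coding Theorem}

\begin{theorem}\label{coding}
Let $A$ be arithmetical. There is an $\mathcal L_1$-formula $\beta(x)$, beginning with a negation, such that for every $Y\subseteq\mathbb N$ there is $Z\ge_TA$ with
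$$Y=\{x:\beta(x)\text{ is $Z$-realizable}\}.$$
If $A$ is not of PA degree, then $Z$ can be chosen not of PA degree. For $A=\emptyset$ all of this is provable in $\ACA$.
\end{theorem}

\begin{proof}
Let $G\subseteq\mathbb N^2$ be recursive in $A'$ and $1$-generic relative to $A$. Write $G_x$ for its $x$th column. We recall two standard facts.

\begin{claim}
$G_x$ is not recursive in $A\oplus G^-$, where $G^-$ is $G$ with column $x$ erased.
\end{claim}

Suppose that $\{e\}^{A\oplus G^-}=G_x$. Consider the finite conditions $\sigma$ such that, for some $z$, both $\{e\}^{A\oplus\sigma^-}(z)$ and $\sigma(x,z)$ are defined and they differ. These form an $A$-r.e.\ set that $G$ does not meet. Yet every initial segment of $G$ has an extension in this set: take $(x,z)$ outside its domain and alter $G$ there. This contradicts genericity.

\begin{claim}
If $A\oplus G$ has PA degree, then so does $A$.
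\end{claim}

Let $\{e\}^{A\oplus G}$ witness that $A\oplus G$ has PA degree. Consider the $\sigma$ such that, for some $n$, $\{e\}^{A\oplus\sigma}(n)$ converges to a value that exceeds $1$ or equals $\{n\}(n)$. These form an $A$-r.e.\ set that $G$ does not meet. So some initial segment of $G$ has no extension in it. By searching the extensions of that segment for convergent computations, $A$ computes a witness that it has PA degree.

Now let $\gamma(x,z)$ be a negative $\mathcal L_1$-formula defining $G$, and put
$$\beta(x):=\neg\neg\forall z\big(\gamma(x,z)\vee\neg\gamma(x,z)\big).$$
By Lemma \ref{negative}, $\forall z(\gamma(x,z)\vee\neg\gamma(x,z))$ has a $Z$-realizer exactly when $G_x\le_TZ$. So the same is true of $\beta(x)$.

Given $Y$, apply Lemma \ref{upper} to the sets $A$ and $G_x$ for $x\in Y$. As relations take the graphs of the characteristic functions of the $G_x$ for $x\notin Y$. If $A$ is not of PA degree, also take the relation ``$j\le1$ and it is not the case that $\{n\}(n)=j$.'' (Pad the two lists with empty sets and relations.) The claims verify the hypothesis of the lemma, and the resulting $Z$ is as required. It is arithmetical in $Y$, and the argument uses only arithmetical comprehension and induction.
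\end{proof}

Given $\beta$ and a $\Sigma_1$ relation $\prec$, define the first-order formula
$$\Acc_\prec(x):=\Prog_\prec(\beta)\to\beta(x).$$

\begin{corollary}\label{acc}
Let $Y$ be progressive for $\prec$, and let $Z$ correspond to $Y$ as in Theorem \ref{coding}. If $\Acc_\prec(v)$ is $Z$-realizable, then $v\in Y$. For $A=\emptyset$ this is provable in $\ACA$.
\end{corollary}

\begin{proof}
Suppose that $\forall y(y\prec x\to\beta(y))$ is realizable. Then $\beta(y)$ is realizable for every $y\prec x$, so all these $y$ are in $Y$. Hence $x\in Y$, and so every number realizes the negation $\beta(x)$. This shows that $\Prog_\prec(\beta)$ is realizable. Therefore $\beta(v)$ is realizable, and $v\in Y$.
\end{proof}

\section{The Existence of Models}\label{model-section}

All theories in this section are second-order, and $\prec$ denotes $\prec_\Mod$.

\subsection{Tennenbaum's Argument}

For $i\le1$, let $\delta_i(n,y)$ be an equation saying that $y$ is a computation of $\{n\}(n)$ with output $i$. Let $\alpha_i(n)$ be $\exists y\,\delta_i(n,y)$. The \emph{non-separation} principle is
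$$\NS:=\neg\forall n\big(\neg\alpha_0(n)\vee\neg\alpha_1(n)\big).$$
By Lemma \ref{negative}, $\NS$ is $Z$-realizable if and only if $Z$ is not of PA degree. Let
$$\K:=\iACA+\MP+\NS.$$
For an element $s$ of the set domain of a structure $M$, put $s^M=\{n:M\vDash\num n\in s\}$. The next lemma is a version of McCarty's theorem \cite{mccarty}.

\begin{lemma}\label{standard}
$\K$ proves each of the following, for all models $M$ of $\iACA$.
\begin{enumerate}
\item For every $c\in N$ there is an $n$ with $M\vDash c=\num n$.
\item $M\vDash\theta(\num{\vec n},\vec s)$ if and only if $\theta(\vec n,\vec s^{\,M})$. Here $\theta$ is any fixed arithmetical formula.
\item $M$ is a model of $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reason in $\K$.} By soundness, $M$ satisfies every theorem of $\HA$. In particular, it satisfies the true closed equations and the negations of the false ones.

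(1) Let $D=\{n:M\vDash c\le\num n\}$. Since $M\vDash c\le\num n\vee\num n<c$, and $\vDash$ commutes with disjunction, $D$ is decidable.

Suppose that $D$ is empty, so that $M\vDash\num y<c$ for all $y$. Fix $n$. Bounded formulas are decidable in $\HA$, so $M$ satisfies either $\exists y<c\;\delta_0(\num n,y)$ or its negation. In the first case $\neg\alpha_1(n)$ holds, since otherwise $M$ would satisfy $\alpha_0(\num n)\wedge\alpha_1(\num n)$. In the second case $\neg\alpha_0(n)$ holds, since $\delta_0(n,y)$ would give $M\vDash\num y<c\wedge\delta_0(\num n,\num y)$. We have shown $\forall n(\neg\alpha_0(n)\vee\neg\alpha_1(n))$, which contradicts $\NS$.

So $D$ is not empty, and by $\MP$ it has an element. Finally, induction on $n$ shows that if $M\vDash c\le\num n$ then $M\vDash c=\num i$ for some $i\le n$.

(2) This is an external induction on $\theta$. The atomic cases follow from the remark on closed equations and the equality axioms. The connectives commute with $\vDash$. By (1), the number quantifiers of $M$ may be taken to range over numerals.

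(3) $\NS$ is arithmetical, and $\MP$ has the form $\forall X\mu(X)$ with $\mu$ arithmetical. So $M$ satisfies both, by (2).
\end{proof}

\subsection{A Negative Result}

Fix an arithmetical set $A$ that is not of PA degree, and let $\beta$ be given by Theorem \ref{coding}.

\begin{lemma}\label{lob-model}
$\K\vdash\forall u\big(\Mod(u)\to\Acc_\prec(u)\big)$.
\end{lemma}

\begin{proof}
Call this sentence $\chi$. By L\"ob's theorem it suffices to derive $\chi$ from $\Prv_\K(\chi)$.

\emph{Reason in $\K+\Prv_\K(\chi)$.} Let $M$ be a model of $u$, and assume $\Prog_\prec(\beta)$. By Lemma \ref{standard}(3), $M$ is a model of $\K$. So $M\vDash\chi$, by soundness.

Let $v\prec u$. Then $u$ proves $\Mod(\num v)$, so $M\vDash\Mod(\num v)$, and hence $M\vDash\Acc_\prec(\num v)$. This formula is first-order, so $\Acc_\prec(v)$ holds by Lemma \ref{standard}(2). Our assumption now gives $\beta(v)$. Since $v\prec u$ was arbitrary, $\Prog_\prec(\beta)$ yields $\beta(u)$.
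\end{proof}

\begin{theorem}\label{model-negative}
Let $A$ be arithmetical and not of PA degree. Every theory that is sound above $A$ lies in the well-founded part of $\prec_\Mod$.
\end{theorem}

\begin{proof}
Let $Y$ be the well-founded part of $\prec$. Take $Z\ge_TA$ corresponding to $Y$ as in Theorem \ref{coding}, with $Z$ not of PA degree. Then $\K$ is $Z$-realizable. By Lemma \ref{lob-model} and Corollary \ref{acc},
\begin{equation}\label{in-Y}
\text{if $\Mod(v)$ is $Z$-realizable, then $v\in Y$.}
\end{equation}
If $T$ is sound above $A$ and $v\prec T$, then $\Mod(v)$ is $Z$-realizable. So every predecessor of $T$ lies in $Y$, and therefore $T$ does too.
\end{proof}

The case $A=\emptyset$ is Theorem \ref{intro-model}. The proof used a single oracle, which gives a formulation with no soundness hypothesis.

\begin{corollary}\label{consistent}
$\HAS+\MP$ is consistent with the sentence
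$$\forall u\big(\Mod(u)\to\forall X(\Prog_\prec(X)\to u\in X)\big).$$
\end{corollary}

\begin{proof}
Take $Z$ as in the previous proof. By \eqref{in-Y} and Lemma \ref{ti}, the sentence is $Z$-realized by $\lambda u.\lambda d.\lambda p.\,r^Z(p,u)$.
\end{proof}

\subsection{A Positive Result}

Theorem \ref{model-negative} fails for every $A$ of PA degree. So, among arithmetical oracles, the dividing line is exactly the ability to carry out the completeness theorem.

\begin{theorem}\label{model-positive}
There is a recursive sequence $(T_n)_{n\in\mathbb N}$ of theories such that $T_n\vdash\Mod(T_{n+1})$ for all $n$, and each $T_n$ is sound above every set of PA degree.
\end{theorem}

\begin{proof}
We use Visser's technique, as presented in \cite[\S3.1]{lw}. By the recursion theorem, define classical theories $S_n$ as follows. If no $k\le n$ codes a $\mathsf Z_2$-proof of $\bot$, then $S_n$ is $\ACA+\Con(S_{n+1})$. Otherwise $S_n$ is $\ACA$. Since $\mathsf Z_2$ is consistent, the first case always applies.

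\begin{claim}
Every $S_n$ is consistent.
\end{claim}

\emph{Reason in $\mathsf Z_2$.} Suppose that $k$ codes a $\mathsf Z_2$-proof of $\bot$. Then $S_k$ is $\ACA$. By downward induction, each $S_n$ with $n\le k$ holds in the $\omega$-model of arithmetical sets. So $S_0$ is consistent.

Thus $\mathsf Z_2\vdash\neg\Con(S_0)\to\Con(\mathsf Z_2)$. If $S_0$ were inconsistent, then $\mathsf Z_2$ would prove this, and hence would prove its own consistency. So $S_0$ is consistent. The claim follows by induction, because the $\Pi_1$ theorems of a consistent theory are true.

Let $T_n:=\iACA+\Mod(S_{n+1})$. By the completeness theorem, $S_{n+1}$ proves $\Mod(S_{n+2})$, which is the only new axiom of $T_{n+1}$. So $\iACA$ proves that every model of $S_{n+1}$ is a model of $T_{n+1}$. Hence $T_n\vdash\Mod(T_{n+1})$.

Now let $Z$ have PA degree. Then $Z$ computes a model $(N,P,\Sat)$ of $S_{n+1}$. Interpret each of these three sets $X$ by the relation $\mathbb N\times X$. To realize the conditions on a model we need only choose a satisfied disjunct of each satisfied disjunction, and a witness for each satisfied existential sentence. The oracle $Z$ does both. So $\Mod(S_{n+1})$ is $Z$-realizable.
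\end{proof}

\section{First-Order Reflection}\label{first-section}

All theories in this section are first-order.

\subsection{A Negative Result}

Fix any arithmetical set $A$, and let $\beta$ be given by Theorem \ref{coding}. Write $y\prec_ex$ for $\langle y,x\rangle\in W_e$. Define
$$\Acc(e,x):=\Acc_{\prec_e}(x),\qquad\psi_A(e,x):=\neg\Acc(e,x).$$
We abbreviate $\psi_A$ to $\psi$ in this subsection. Since $\beta$ is a negation, $\neg\psi$ is logically equivalent to $\Acc$. So $\B$ proves that $\psi\Con(u)$ is equivalent to the following instance of uniform reflection:
\begin{equation}\label{instance}
\forall e\,\forall x\big(\Prv_u(\Acc(\num e,\num x))\to\Acc(e,x)\big).
\end{equation}
Fix $e_0$ such that $\B$ proves that $\prec_{e_0}$ is the relation $\prec_\psi$.

\begin{lemma}\label{lob-first}
$\B\vdash\forall u\big(\psi\Con(u)\to\Acc(\num{e_0},u)\big)$.
\end{lemma}

\begin{proof}
Call this sentence $\chi$. We again apply L\"ob's theorem.

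\emph{Reason in $\B+\Prv_\B(\chi)$.} Assume $\psi\Con(u)$ and $\Prog_{\prec_{e_0}}(\beta)$. Let $v\prec_{e_0}u$. Then $u$ proves both $\psi\Con(\num v)$ and $\chi$, so it proves $\Acc(\num{e_0},\num v)$. By \eqref{instance} we obtain $\Acc(e_0,v)$, and hence $\beta(v)$. Since $v$ was arbitrary, $\beta(u)$ follows.
\end{proof}

\begin{theorem}\label{first-negative}
Let $A$ be arithmetical. Every theory that is sound above $A$ lies in the well-founded part of $\prec_{\psi_A}$. In particular, it begins no infinite sequence of theories each of which proves the uniform reflection schema for the next.
\end{theorem}

\begin{proof}
Let $Y$ be the well-founded part of $\prec_\psi$, and take a corresponding $Z\ge_TA$. Suppose that $T$ is sound above $A$ and that $v\prec_\psi T$. By Lemma \ref{lob-first}, $T\vdash\Acc(\num{e_0},\num v)$, so this sentence is $Z$-realizable. By Corollary \ref{acc}, $v\in Y$. Hence $T\in Y$. The last statement holds because the schema includes \eqref{instance}.
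\end{proof}

The case $A=\emptyset$ gives Theorem \ref{intro-first}.

\begin{remark}
Suppose that $Z\ge_T0^{(n)}$. By induction on formulas, a formula of quantifier depth at most $n$ is $Z$-realizable just in case it is true, and $Z$ computes realizers from the parameters. So for each $n$ we may add excluded middle for all such formulas to an oracle-sound theory, and Theorem \ref{first-negative} still applies. Likewise we may add any one true sentence. Thus no bounded amount of classical logic destroys the well-foundedness of uniform reflection.
\end{remark}

\subsection{A Positive Result}

In this subsection $\psi$ is an arbitrary $\mathcal L_1$-formula. We use the fact that $\HA$ proves uniform reflection for intuitionistic predicate logic: for each formula $\theta(\vec x)$, it proves that if $\theta(\num{\vec x})$ is logically derivable then $\theta(\vec x)$. This follows from cut elimination and partial truth definitions \cite[\S1.5]{troelstra}.

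\begin{lemma}\label{chain}
Let $<_L$ be a primitive recursive well-order. There are oracle-sound theories $U_a$, for $a\in L$, such that:
\begin{enumerate}
\item $U_b\prec_\psi U_a$ whenever $b<_La$;
\item $\HA+\TI(<_L)\vdash\psi\Con(U_a)$ for every $a\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the diagonal lemma, choose $\rho$ such that $\B$ proves
$$\rho(a)\leftrightarrow\forall b<_La\;\psi\Con\big(\B+\rho(\num b)\big),$$
and put $U_a:=\B+\rho(\num a)$. Then (1) holds.

Apply reflection for predicate logic to the formula $\bigwedge\B\wedge\rho(a)\to\neg\psi(\vec x)$. This shows that $\HA$ proves $\rho(a)\to\psi\Con(U_a)$, with $a$ free. So $\HA$ proves that $\psi\Con(U_a)$ is progressive along $<_L$, which gives (2). It also follows that $U_a$ is a subtheory of $\HA+\TI(<_L)$, which is oracle-sound by Lemma \ref{ti}.
\end{proof}

The soundness hypothesis in Theorem \ref{first-negative} cannot be weakened to any $\Sigma^1_1$ condition.

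\begin{proposition}\label{first-positive}
Every $\Sigma^1_1$ set of theories that includes the oracle-sound ones contains an infinite $\prec_\psi$-descending sequence. In particular, so does the set of theories that are both true and $\emptyset$-realizable. The set of true extensions of $\PA$ also contains such a sequence.
\end{proposition}

\begin{proof}
Suppose that such a set $\mathcal C$ contains no descending sequence. By Lemma \ref{chain}, a primitive recursive linear order is then a well-order if and only if it has an order-preserving map into $(\mathcal C,\prec_\psi)$. This is a $\Sigma^1_1$ definition of a $\Pi^1_1$-complete set, a contradiction.

Truth and $\emptyset$-realizability are hyperarithmetical conditions. Oracle-sound theories satisfy both, since realizability relative to $0^{(\omega)}$ coincides with truth. For the last statement, define the $U_a$ over $\PA$ in place of $\B$. They are true, by induction on $a$, and the same argument applies.
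\end{proof}

\section{Ranks and Proof-Theoretic Ordinals}\label{rank-section}

In this section $\beta$ and $\psi$ are the formulas obtained from $A=\emptyset$. The letter $S$ ranges over classical second-order theories. We write $\rk_\Mod$ and $\rk_\psi$ for the ranks in $\prec_\Mod$ and $\prec_\psi$.

\subsection{Constructive Parts}

\begin{definition}
The \emph{constructive part} $c(S)$ has as axioms the sentences $\tau$ such that, for some $e$, the theory $S$ proves that $\num e$ uniformly realizes $\tau$. The first-order theory $c_1(S)$ has as axioms those $\tau\in c(S)$ that belong to $\mathcal L_1$.
\end{definition}

We enumerate $c(S)$ by searching for $e$ and the $S$-proof, so both can be read off from a witness that $\tau$ is an axiom. By Theorem \ref{real-sound}, $c(S)$ is closed under consequence and contains $\iACA+\MP$. By Lemma \ref{negative}, it contains $\theta^{\mathsf N}$ for every theorem $\theta$ of $S$. These facts are provable in $\ACA$. If $S$ is true, then $c(S)$ is oracle-sound.

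Let $\omega\Mod(S)$ say that every set belongs to a countable coded $\omega$-model of $S$, equipped with a satisfaction predicate.

\begin{theorem}\label{omega}
$c(S_0)\vdash\Mod(c(S_1))$ if and only if $S_0\vdash\omega\Mod(S_1)$.
\end{theorem}

\begin{proof}
Suppose first that $S_0\vdash\omega\Mod(S_1)$.

\emph{Reason in $S_0$.} Fix $Z$ and an $\omega$-model $\M=(\M_j)_{j\in\mathbb N}$ of $S_1$ that contains $Z$. Regard each $\M_j$ as a set of pairs. For a sentence $\theta$ with parameters in $\M$, write $e\Vdash_\M\theta$ if $\M$ satisfies ``$e\Vdash^Z\theta$.''

We interpret $N$ and $P$ by the full relation $\mathbb N\times\mathbb N$. A number constant will denote itself, and the set constant $i$ will denote $\M_{\nu(i)}$, for a function $\nu$ defined below. We interpret $\Sat$ by $\{(e,\theta):e\Vdash_\M\theta\}$.

The function $\nu$ needs care. A realizer for a set quantifier in $\M$ does not depend on the set, whereas a realizer for the corresponding quantifier over $P$ receives or supplies a name. So we choose the names in the manner of Henkin. Arrange that the code $\langle e,\theta\rangle$ exceeds every constant in $\theta$, and define $\nu(i)$ by recursion:
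\begin{itemize}
\item If $i=\langle e,\exists X\theta\rangle$, then $\nu(i)$ is the least $j$ with $e\Vdash_\M\theta(\M_j)$.
\item If $i=\langle e,\forall X\theta\rangle$, then $\nu(i)$ is the least $j$ for which $\{e\}^Z(i)\Vdash_\M\theta(\M_j)$ fails.
\item If there is no such $j$, or $i$ has neither form, then $\nu(i)=0$.
\end{itemize}
This recursion is arithmetical in $Z$ and the satisfaction predicate of $\M$.

\begin{claim}
A single program, independent of $Z$ and $\M$, realizes the statement that $(N,P,\Sat)$ is a model of $c(S_1)$.
\end{claim}

Since $\M$ is an $\omega$-model, the relation $\Vdash_\M$ obeys the realizability clauses for $\bot$, the connectives, and the number quantifiers. So the corresponding conditions of Definition \ref{structure} are realized by the evident maps, as is condition (4).

For existential set quantifiers, if $e\Vdash_\M\theta(i)$ for some name $i$, then $e\Vdash_\M\exists X\theta$. Conversely, if $e\Vdash_\M\exists X\theta$, then $e\Vdash_\M\theta(i)$ for the computable name $i=\langle e,\exists X\theta\rangle$.

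For universal set quantifiers, if $e\Vdash_\M\forall X\theta$, then $e\Vdash_\M\theta(i)$ for all $i$. Conversely, from a realizer of $\forall i(i\in P\to\theta(i)\in\Sat)$ we compute an $e$ such that $\{e\}^Z(i)\Vdash_\M\theta(i)$ for all $i$. Let $i=\langle e,\forall X\theta\rangle$. If $\{e\}^Z(i)\Vdash_\M\theta(\M_j)$ failed for some $j$, then it would fail for $j=\nu(i)$, contrary to the choice of $e$. So $\{e\}^Z(i)\Vdash_\M\forall X\theta$.

Finally, given a witness that $\tau$ is an axiom of $c(S_1)$, we compute an $e$ such that $S_1$ proves that $e$ uniformly realizes $\tau$. For the axioms of $\iACA$ we use Theorem \ref{real-sound}. Since $\M\vDash S_1$, we have $\{e\}^Z(0)\Vdash_\M\tau$. This proves the claim.

By the realizability clause for $\exists X$, the same program realizes $\Mod(c(S_1))$. So this sentence is an axiom of $c(S_0)$.

For the converse, suppose that $c(S_0)\vdash\Mod(c(S_1))$.

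\emph{Reason in $S_0$.} Given $Y$, take $Z$ not of PA degree as in Theorem \ref{coding}. Say that a statement \emph{holds} if it is $Z$-realizable. Fix an interpretation of $M=(N,P,\Sat)$ for which ``$M$ is a model of $c(S_1)$'' holds. The conclusions of Lemma \ref{standard} then hold as well.

For $s$ in the support of $P$, let $\M_s$ be the set of $n$ such that $M\vDash\num n\in s$ holds. Consider classical sentences $\theta$ written with $\bot,\wedge,\to,\forall$, with numerals and such constants $s$. Declare $\theta$ true when $M\vDash\theta^{\mathsf N}$ holds.

\begin{claim}
This is a satisfaction predicate for the $\omega$-model formed by the sets $\M_s$.
\end{claim}

A formula has a realizer just in case its double negation does, which settles the atomic case. A conjunction holds if and only if both conjuncts do. An implication holds if and only if its conclusion holds or its premise does not. So the clauses for $\bot$, $\wedge$, and $\to$ follow from those of $M$.

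If a universal sentence is declared true, then so are its instances. Conversely, suppose that all its instances are. The statement $M\vDash\theta^{\mathsf N}$ is stable, provably in $\iACA$, because $M\vDash\neg\neg\theta^{\mathsf N}\to\theta^{\mathsf N}$. The number $0$ realizes its double negation for each instance. So stability supplies realizers for all instances uniformly. Hence the universal sentence is declared true; for number quantifiers we use Lemma \ref{standard}(1). This proves the claim.

This $\omega$-model satisfies $S_1$, because $\tau^{\mathsf N}$ is an axiom of $c(S_1)$ for every axiom $\tau$ of $S_1$. Moreover, $M$ satisfies comprehension for $\beta$. By Lemma \ref{standard}(2), there is then an $s$ in the support of $P$ for which $\forall n(n\in s^M\leftrightarrow\beta(n))$ holds. So $\M_s=Y$.
\end{proof}

\begin{theorem}\label{pi11}
$c_1(S_0)\vdash\psi\Con(c_1(S_1))$ if and only if $S_0\vdash\RFN_{\Pi^1_1}(S_1)$.
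\end{theorem}

\begin{proof}
Suppose that $S_0\vdash\RFN_{\Pi^1_1}(S_1)$. \emph{Reason in $S_0$.} If $c_1(S_1)$ proves $\Acc(\num e,\num x)$, then $S_1$ proves that this sentence is realizable relative to every oracle. That is a $\Pi^1_1$ statement, so it is true. The conclusion of $\Acc(e,x)$ is a negation, so every constant function then realizes $\Acc(e,x)$. Thus a fixed index uniformly realizes \eqref{instance} for $u=c_1(S_1)$.

Conversely, suppose that $c_1(S_0)\vdash\psi\Con(c_1(S_1))$. \emph{Reason in $S_0$.} Let $S_1$ prove a $\Pi^1_1$ sentence. By Kleene's normal form we may assume that it says that $x$ is in the well-founded part of $\prec_e$. By Lemma \ref{ti}, $\Acc(\num e,\num x)$ is an axiom of $c_1(S_1)$. For every $Z$, both this $\Sigma_1$ fact and \eqref{instance} are $Z$-realizable, and hence so is $\Acc(e,x)$. By Corollary \ref{acc}, $x$ belongs to every progressive set. So the sentence is true.
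\end{proof}

\subsection{Computing the Ranks}

\begin{theorem}\label{ranks}
Let $S$ be $\Pi^1_1$-sound.
\begin{enumerate}
\item Let $\HA\subseteq T\subseteq c_1(S)$, and suppose that $T$ proves $\TI(<_L)$ for primitive recursive well-orders $<_L$ whose order types have supremum $|S|$. Then $\rk_\psi(T)=|S|$. In particular, $\rk_\psi(c_1(S))=|S|$ and $\rk_\psi(\HA)=\varepsilon_0$.
\item If $S\supseteq\ATR$, then $\rk_\Mod(c(S))=|S|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $v\prec_\psi T$. By Lemma \ref{lob-first}, $\Acc(\num{e_0},\num v)$ belongs to $c(S)$. So $S$ proves that it is realizable relative to every oracle. By Theorem \ref{coding} and Corollary \ref{acc}, formalized in $\ACA$, the theory $S$ proves that $v$ is in the well-founded part of $\prec_\psi$. Lemma \ref{bound} now gives $\rk_\psi(T)\le|S|$.

On the other hand, if $T\vdash\TI(<_L)$, then Lemma \ref{chain} places a copy of $L$ below $T$. So $\rk_\psi(T)\ge|S|$.

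The hypothesis on $T$ holds for $T=c_1(S)$ by Lemma \ref{ti}. It holds for $T=\HA$ and $S=\ACA$ because Gentzen's proof of transfinite induction up to each ordinal below $\varepsilon_0$ is intuitionistic \cite[Ch.~10]{ts}.

(2) Let $v\prec_\Mod c(S)$. By Lemma \ref{lob-model}, $c(S)\vdash\NS\to\Acc_{\prec_\Mod}(\num v)$. So $S$ proves that $\Acc_{\prec_\Mod}(\num v)$ is realizable relative to every oracle that is not of PA degree. The upper bound follows as in (1).

For the lower bound, let $S$ prove that the primitive recursive order $<_L$ is a well-order. By the diagonal lemma, define classical theories
$$S_a:=\ACA+\forall b<_L\num a\;\omega\Mod(S_b).$$

\begin{claim}
$S\vdash\forall a\in L\;\omega\Mod(S_a)$.
\end{claim}

This is the usual construction of $\omega$-models from jump hierarchies; compare \cite{pw2}. \emph{Reason in $S$.} The order $\omega^{1+L}$ is a well-order, and it is closed under addition. Given $X$, let $(H_\xi)$ be the jump hierarchy over $X$ along it. Let $\M(\xi,a)$ consist of the sets recursive in $H_{\xi+\eta}$ for some $\eta<\omega^{1+a}$. This is an $\omega$-model of $\ACA$. A code for it and its satisfaction predicate are recursive in $H_{\xi+\omega^{1+a}+\omega}$, uniformly in $\xi$ and $a$.

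Suppose that $b<_La$ and $Y\le_TH_{\xi+\eta}$ with $\eta<\omega^{1+a}$. Then $\M(\xi+\eta,b)$ contains $Y$. Together with its satisfaction predicate it belongs to $\M(\xi,a)$, because $\eta+\omega^{1+b}+\omega<\omega^{1+a}$. Being an $\omega$-model of $S_b$ is arithmetical in the code and the satisfaction predicate, so it is absolute to $\M(\xi,a)$. By arithmetical transfinite induction on $a$, we conclude that $\M(\xi,a)\vDash S_a$ for all $\xi$. Since $X\in\M(0,a)$, the claim follows.

By Theorem \ref{omega}, $c(S_b)\prec_\Mod c(S_a)$ whenever $b<_La$, and $c(S_a)\prec_\Mod c(S)$ for all $a\in L$. So $\rk_\Mod(c(S))$ is at least the order type of $L$.
\end{proof}

Theorems \ref{omega}, \ref{pi11}, and \ref{ranks} together prove Theorem \ref{intro-rank}.

\end{document}
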